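# Vacuum polarization of a massive scalar field in the global monopole spacetime beyond the Schwinger-DeWitt approximation: the exact stress energy tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the renormalized stress energy tensor of a scalar field with mass $\mu$ and curvature coupling $\xi$ around a pointlike global monopole, exactly in the mass and in the solid angle deficit. We give every order of its Schwinger-DeWitt expansion in closed form and show that the series diverges for every nonzero deficit. The exact tensor is the principal value Borel sum of the series plus an explicit, exponentially small diffraction term, which is absent only for $\xi=1/8$. For each $\xi\le 1/6$ and sufficiently small deficit, the exact tensor violates all the pointwise energy conditions at every distance and for every mass. The bound $1/6$ cannot be raised.

## I. Introduction

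Quantum field theory in curved spacetime describes quantized matter on a classical geometry [1,2]. Its central observable is the renormalized stress energy tensor $\langle T_\mu^\nu\rangle_{ren}$. This tensor sources the semiclassical Einstein equations, and it decides whether quantum matter obeys the energy conditions of the classical theory.

Exact results for massive fields are scarce. One usually relies on the Schwinger-DeWitt expansion, a series of local curvature terms in powers of $\mu^{-2}$ [1,3]. A truncation of this series says nothing about distances below the Compton length, or about nonlocal effects.

For the global monopole of Barriola and Vilenkin [4], massless scalar fields were studied in [5–7], with explicit results at first order in the deficit. For massive fields, the total ground state energy was considered in [8]. The Wightman function, and the stresses induced by a spherical boundary or a finite core, were found in [9,10].

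The closest work is that of Fernández Piedra. He calculated $\langle\phi^2\rangle$ through the Hadamard-DeWitt coefficient $[a_5]$ [11], and $\langle T_\mu^\nu\rangle_{ren}$ at order $\mu^{-2}$ [12]. At that order, and for a deficit of $10^{-5}$, he found that minimally and conformally coupled fields violate all the pointwise energy conditions. His recent study of the backreaction [13] uses the same approximation. To our knowledge, neither the higher orders of this tensor nor its exact value have been given.

In this paper we remove the large mass approximation. We find the exact tensor and its precise relation to the Schwinger-DeWitt series. We then show that, for small deficits, the violation found in [12] holds for the exact tensor at all distances and for all $\xi\le1/6$.

We start from the known heat kernel of a cone [14,15]. Diffraction by the apex of a cone was analyzed in [16], and Borel summation of heat kernels on other spaces in [17,18]. Our sign argument uses an elementary case of the variation diminishing principle [19].

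Section II describes the background. Section III derives the exact tensor from the effective action. Section IV treats the Schwinger-DeWitt series to all orders. Section V examines the energy conditions, and Section VI gives a check and our conclusions.

## II. The pointlike global monopole spacetime

The line element is

$$ds^2=-d\tau^2+d\rho^2+\alpha^2\rho^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \alpha>0,\tag{1}$$

and the area radius is $r=\alpha\rho$. We measure the deficit by $k=\alpha^{-2}-1$, so that a physical monopole has small $k>0$. The nonzero Ricci components are $R^\theta_\theta=R^\varphi_\varphi=k/\rho^2$.

The field obeys $(-\Box+\mu^2+\xi R)\phi=0$ with $\mu>0$. Its radial modes are $\rho^{-1/2}J_{\nu_l}(p\rho)$, where

$$\nu_l^2=\frac{(l+\frac12)^2}{\alpha^2}+\gamma,\qquad \gamma=\left(2\xi-\tfrac14\right)k.\tag{2}$$

We assume $\nu_0^2=\frac14+2\xi k>0$ and take $\nu_l>0$, which is the usual (Friedrichs) condition at the apex. The state is the ground state. Throughout,

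$$x=\mu\rho,\qquad \chi=1-4\xi .$$

## III. The renormalized one-loop effective action and the exact tensor

Let $H(s;X,X')$ be the heat kernel of $-\Box+\xi R$ on the Euclidean section. The renormalized effective action is

$$S^{(1)}_{ren}=\frac12\int_0^\infty\frac{ds}{s}e^{-\mu^2s}\int d^4X\sqrt g\,\Big[H(s;X,X)-\frac1{(4\pi s)^2}\sum_{n=0}^2[a_n]s^n\Big].\tag{3}$$

Expanding $H$ at small $s$ gives the series used in [12]. We keep $H$ exact instead.

Under a variation of the metric supported away from the apex, each eigenfunction $\phi$ of $-\Box+\xi R$ contributes the conserved bilinear

$$\nabla_a\phi\nabla_b\phi+\left[(\xi-\tfrac14)g_{ab}\Box-\xi\nabla_a\nabla_b+\xi R_{ab}\right]\phi^2 .$$

Therefore

$$\langle T_{ab}\rangle_{ren}=\int_0^\infty ds\,e^{-\mu^2s}\Big\{\nabla_{(a}\nabla_{b')}H\big|_{X'=X}+\left[(\xi-\tfrac14)g_{ab}\Box-\xi\nabla_a\nabla_b+\xi R_{ab}\right]H(s;X,X)\Big\}_{ren},\tag{4}$$

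where "ren" removes the terms $s^{-3}$, $s^{-2}$ and $s^{-1}$ of the small $s$ expansion. The integrand is conserved for each $s$.

Other covariant prescriptions differ from (4) by local conserved tensors [20]. Prescription (4) is the one for which the tensor vanishes as $\mu\to\infty$, and all our statements refer to it.

For two points with the same angular coordinates, the mode sum [14] gives

$$H=\frac1{(4\pi s)^2}\exp\Big[-\frac{(\tau-\tau')^2+(\rho-\rho')^2}{4s}\Big]F\Big(\frac{s}{\rho\rho'}\Big),\tag{5}$$

$$F(u)=\frac{\sqrt{\pi u}}{\alpha^2}\,e^{-1/2u}\sum_{l=0}^\infty(2l+1)\,I_{\nu_l}\Big(\frac1{2u}\Big).\tag{6}$$

In flat space $F=1$. Write $D=u\,d/du$. At large $u$, the power series of $I_\nu$ gives $D^iF=O(u^{1/2-\nu_0})$. At small $u$, Section IV shows that $F\sim1+\sum_{n\ge1}f_nu^n$ and that this expansion may be differentiated. Thus $[a_n]=f_n/\rho^{2n}$, with $f_n$ given in (15).

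At coincidence, the derivatives in (4) act on $F$ as follows:

$$\partial_\tau\partial_{\tau'}\to\frac1{2s},\qquad \partial_\rho\partial_{\rho'}\to\frac1{2s}+\frac{D^2}{\rho^2},\qquad \partial_\rho^2\to\frac{2D(2D+1)}{\rho^2},\qquad \Box\to\frac{2D(2D-1)}{\rho^2}.$$

Define the absolutely convergent integrals

$$\Psi(x)=\int_0^\infty\frac{du}{u^2}e^{-x^2u}(F-1-f_1u),\qquad \Phi(x)=\int_0^\infty\frac{du}{u^3}e^{-x^2u}(F-1-f_1u-f_2u^2).\tag{7}$$

An integration by parts turns $D$, acting inside $\Psi$, into $\mathcal D=1-\frac x2\frac d{dx}$. This gives the temporal and radial components. The angular ones follow from conservation, $p_\perp=p_r+\frac\rho2\,dp_r/d\rho$.

**Result 1.** For every $\mu$, $\alpha$ and $\xi$ allowed in Section II, $\langle\phi^2\rangle_{ren}=\Psi/16\pi^2\rho^2$ and $\langle T_\mu^\nu\rangle_{ren}=\mathrm{diag}(-\varepsilon,p_r,p_\perp,p_\perp)$, with

$$\begin{aligned}
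32\pi^2\rho^4\,\varepsilon&=-\Phi+\chi\,\mathcal D(2\mathcal D-1)\Psi,\\
32\pi^2\rho^4\,p_r&=\Phi+(1-8\xi)\,\mathcal D\Psi,\\
32\pi^2\rho^4\,p_\perp&=-\mathcal D\left[\Phi+(1-8\xi)\,\mathcal D\Psi\right].
\end{aligned}\tag{8}$$

## IV. Schwinger-DeWitt expansion for $\langle T_\mu^\nu\rangle_{ren}$ to all orders

### A. The wave trace of the sphere

For $\mathrm{Im}\,\zeta>0$ let

$$W(\zeta)=\frac1{\alpha^2}\sum_{l=0}^\infty(2l+1)e^{i\nu_l\zeta},\qquad W_0(\zeta)=-\frac{\cos(\zeta/2)}{2\sin^2(\zeta/2)},\qquad h=W-W_0,$$

where $W_0$ is the flat space value of $W$. We use Schläfli's integral

$$I_\nu(z)=\frac1{2\pi}\int_{\mathcal C}e^{z\cos\zeta+i\nu\zeta}d\zeta ,$$

in which $\mathcal C$ runs from $-\pi+i\infty$ to $\pi+i\infty$ in the upper half plane. It gives

$$F-1=\sqrt{\frac u{4\pi}}\int_{\mathcal C}e^{-\sigma^2/u}\,h(\zeta)\,d\zeta,\qquad\sigma=\sin\frac\zeta2 .\tag{9}$$

To continue $W$ through $\zeta=0$, first take $\gamma\ge0$ and $\zeta=it$ with $t>0$. We apply the Abel-Plana formula

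$$\sum_{l\ge0}G(l+\tfrac12)=\int_0^\infty G(p)\,dp-i\int_0^\infty\frac{G(iy)-G(-iy)}{e^{2\pi y}+1}\,dy$$

to $G(p)=2\alpha^{-2}p\,\exp(-t\sqrt{p^2/\alpha^2+\gamma})$.

The first term equals $2/t^2-\int_0^\gamma e^{-t\sqrt w}dw$. In the second put $w=\gamma-y^2/\alpha^2$. The square roots at $p=\pm iy$ are opposite when $w<0$ and equal when $w>0$. So the second term is

$$\frac1{\alpha^2}\int_0^\infty\frac{4y\cosh(t\sqrt w)}{e^{2\pi y}+1}\,dy-\int_0^\gamma\frac{2\sinh(t\sqrt w)}{e^{2\pi y}+1}\,dw .$$

Now use $2/(e^{2\pi y}+1)=1-\tanh\pi y$, and integrate the first integral by parts. With the average

$$E[g]=\pi\int_0^\infty \frac{g(y)\,dy}{\cosh^2\pi y},$$

we obtain

$$W(\zeta)=-\frac2{\zeta^2}+E\Big[\int_0^{y^2/\alpha^2-\gamma}\cosh(\zeta\sqrt v)\,dv\Big]+h_o(\zeta),\tag{10}$$

$$h_o(\zeta)=-i\int_0^\gamma\tanh\!\big(\pi\alpha\sqrt{\gamma-w}\big)\sin(\zeta\sqrt w)\,dw .\tag{11}$$

Rescaling $w$ by $\gamma$ shows that $h_o$ is analytic in $\gamma$ for $\gamma>-1/4\alpha^2$, and that it is $O(\gamma^2)$. For $\gamma<0$, both square roots are taken on the positive imaginary axis. The other terms of (10) are analytic in $\gamma$ as well. Hence (10) holds whenever $\nu_0^2>0$, and it continues $W$ to the strip $|\mathrm{Re}\,\zeta|<2\pi\alpha$.

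Subtracting the flat case gives $h=h_e+h_o$, where

$$h_e(\zeta)=E\Big[\int_{y^2}^{y^2+k\delta}\cosh(\zeta\sqrt v)\,dv\Big],\qquad\delta=y^2+\tfrac14-2\xi .\tag{12}$$

The function $h_o$ is odd and entire. The function $h_e$ is even and holomorphic for $|\mathrm{Re}\,\zeta|<\zeta_*=2\pi\min(\alpha,1)$. Since $h_e=h-h_o$, it also extends to the whole upper half plane.

The map $\zeta\mapsto\sigma$ sends the half strip $|\mathrm{Re}\,\zeta|<\pi$, $\mathrm{Im}\,\zeta>0$ conformally onto the upper half plane. Put $b(\sigma)=2h/\cos(\zeta/2)$, and define $b_e$ and $b_o$ in the same way. Let $\Gamma$ be the ray $\arg\sigma=\pi/6$. These three functions grow at most polynomially on $\Gamma$, and they satisfy $b(-\bar\sigma)=\overline{b(\sigma)}$. Deforming the contour to $\Gamma$ and its mirror image turns (9) into

$$F-1=\sqrt{\frac u\pi}\;\mathrm{Re}\int_\Gamma e^{-\sigma^2/u}\,b(\sigma)\,d\sigma .\tag{13}$$

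### B. The coefficients

Watson's lemma applies to (13) and to its $u$ derivatives. The odd Taylor coefficients of $b$ are imaginary, so they drop out. For the even ones we use [21, Eq. 15.4.14] in the form

$$\frac{\cosh(\zeta\sqrt v)}{\cos(\zeta/2)}=\sum_{i\ge0}\frac{P_i(v)\,\sigma^{2i}}{i!\,(\frac12)_i},\qquad P_i(v)=\prod_{p=0}^{i-1}\left[v+(p+\tfrac12)^2\right].\tag{14}$$

It follows that $b_e=2\sqrt\pi\sum_{n\ge1}f_n\sigma^{2n-2}/\Gamma(n-\frac12)$, with

$$f_n=\frac1{(n-1)!}\,E\Big[\int_{y^2}^{y^2+k\delta}P_{n-1}(v)\,dv\Big].\tag{15}$$

This is an explicit polynomial in $k$ and $\xi$. Indeed, $E[y^{2i}]$ is the modulus of the Bernoulli polynomial of degree $2i$ at $\frac12$, which equals $\frac1{12},\frac7{240},\frac{31}{1344}$ for $i=1,2,3$. In particular,

$$\begin{aligned}
f_1&=\tfrac k3(1-6\xi),\\
f_2&=\tfrac{2k}{15}(1-5\xi)+k^2\left(\tfrac1{15}-\tfrac23\xi+2\xi^2\right),\\
f_3&=k\left(\tfrac6{35}-\tfrac45\xi\right)+k^2\left(\tfrac{11}{105}-\tfrac{14}{15}\xi+\tfrac83\xi^2\right)+\tfrac23k^3\left(\tfrac2{105}-\tfrac15\xi+\xi^2-2\xi^3\right).
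\end{aligned}\tag{16}$$

Applying Watson's lemma to (7), we find that the exact tensor has, as $x\to\infty$, the asymptotic expansion

$$\begin{pmatrix}\varepsilon\\p_r\\p_\perp\end{pmatrix}\sim\frac1{32\pi^2\rho^4}\sum_{n\ge2}\frac{(n-2)!}{x^{2n-2}}\begin{pmatrix}\chi n(2n-1)f_n-f_{n+1}\\ f_{n+1}+(1-8\xi)nf_n\\ -n\left[f_{n+1}+(1-8\xi)nf_n\right]\end{pmatrix}.\tag{17}$$

The term $n=2$ is the approximation of [12]. It reproduces the polynomials called $B_0,\dots,B_3$, $Q_0$ and $Q_2$ there. For the other two we find

$$Q_1=-42-966\alpha^2-336\alpha^4,\qquad Q_3=-420-9240\alpha^2+9660\alpha^4 ,$$

which differ in three signs from those printed in [12] and reused in [13]. As a consequence, the polynomial $-2341\alpha^4+11078\alpha^2+32$ in the conformally coupled metric of [13, Eq. (40)] becomes $74\alpha^4+74\alpha^2+32$. At this order $p_\perp=-2p_r$, as in [13], rather than the $-p_r/2$ printed in [12].

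### C. Divergence and resummation

Let $\alpha\ne1$. We first show that $h_e$ is unbounded as $\zeta\to\zeta_*$ from above.

- If $\alpha<1$, then $\nu_l=(l+\frac12)/\alpha+O(1/l)$ gives $W(2\pi\alpha+it)=-2/t^2+O(1/t)$, while $W_0$ is regular at $2\pi\alpha$.
- If $\alpha>1$, then $W_0$ has a pole at $2\pi$, while $W$ is regular there by (10).

Put $\sigma_*=\sin[\pi\min(\alpha,\frac12)]$. Since $|\arcsin\sigma|\le\arcsin|\sigma|$, the function $b_e$ is holomorphic for $|\sigma|<\sigma_*$. If its radius of convergence were larger, then $h_e=\frac12\cos(\zeta/2)\,b_e(\sin\frac\zeta2)$ would be holomorphic near the whole segment $[0,\zeta_*]$. This is impossible, so

$$\limsup_{n\to\infty}\left(|f_n|/n!\right)^{1/2n}=1/\sigma_* .\tag{18}$$

The coefficient of $\varepsilon+p_r$ in (17) is proportional to $n(\chi n-2\xi)(n-2)!\,f_n$. The series for the tensor therefore diverges at every $x$.

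The Borel transform of a series $\sum_{n\ge2}d_nx^{2-2n}$ is $\sum_{n\ge2} d_n2^{2n-2}\sigma^{2n-3}/(2n-3)!$. Integrating its continuation against $e^{-2x\sigma}$, along $\Gamma$ or along the conjugate ray, gives the two lateral Borel sums. We call their mean the principal value Borel sum.

Insert $b=b_e+b_o$ in (13) and then in (7). We use

$$\int_0^\infty u^{-3/2}e^{-x^2u-\sigma^2/u}\,du=\frac{\sqrt\pi}{\sigma}\,e^{-2x\sigma},$$

and the double integrals converge absolutely. For $b_o$ we return to (9), taking $\mathcal C$ along $[-\pi,\pi]$ and the two vertical half lines. The real segment contributes nothing, because $h_o$ is odd. The result is

$$\Psi=\mathrm{Re}\int_\Gamma\frac{b_e(\sigma)-b_e(0)}{\sigma}\,e^{-2x\sigma}d\sigma+\Psi_d,\tag{19}$$

$$\Psi_d=\int_0^\infty\frac{\Lambda(t)\,e^{-2x\cosh(t/2)}}{\cosh(t/2)}\,dt,\qquad\Lambda(t)=\int_0^\gamma\tanh\!\big(\pi\alpha\sqrt{\gamma-w}\big)\sin(\pi\sqrt w)\cosh(t\sqrt w)\,dw .\tag{20}$$

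By the duplication formula for the Gamma function, $[b_e-b_e(0)]/\sigma$ is the Borel transform of $\sum_{n\ge2}(n-2)!f_nx^{2-2n}$. So the first term of (19) is the principal value Borel sum of the Schwinger-DeWitt series for $\Psi$. Lateral summation commutes with $\mathcal D$ and with the integration in

$$\Phi(x)=\int_x^\infty2x'\left[\Psi(x')-f_2/x'^2\right]dx' .$$

The same decomposition therefore holds for the tensor.

By uniqueness of the Fourier and Laplace transforms, $\Psi_d$ vanishes identically only if $\gamma=0$. Its contribution to $16\pi^2\rho^4(\varepsilon+p_r)$ is $\mathcal D(\chi\mathcal D-2\xi)\Psi_d$. This operator annihilates no nonzero, exponentially decaying function.

**Result 2.** For every $\alpha\neq1$, the Schwinger-DeWitt series (17) is asymptotic to the exact tensor and diverges at the rate (18). The exact tensor is its principal value Borel sum plus the term obtained from (8) by inserting $\Psi_d$ and $\Phi_d=\int_x^\infty2x'\Psi_d\,dx'$. This term vanishes identically if and only if $\xi=1/8$.

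At large distance,

$$\Psi_d=\sqrt{\pi/x}\;e^{-2\mu\rho}\left[\Lambda(0)+O(1/x)\right],\qquad\Lambda(0)=\tfrac{\pi^3}{8}\alpha\gamma^2+O(\gamma^3).$$

Here $2\rho$ is the length of the path that goes to the apex and is diffracted back.

## V. Energy conditions for the exact tensor

Define $N_r=16\pi^2\rho^4(\varepsilon+p_r)$ and $N_\perp=16\pi^2\rho^4(\varepsilon+p_\perp)$. The null energy condition (NEC) holds at a point if and only if both are nonnegative. The weak, strong and dominant conditions each imply the NEC, so all four fail where it does. From (8), with primes denoting $d/du$,

$$\begin{aligned}
N_r&=\int_0^\infty e^{-x^2u}\Big[\chi F''+(1-6\xi)\frac{F'-f_1}u\Big]du,\\
N_\perp&=\frac12\int_0^\infty e^{-x^2u}\Big[F''+4\xi\frac{F'-f_1}u-\frac{F'-f_1-2f_2u}{u^2}\Big]du .
\end{aligned}\tag{21}$$

### A. Small and large distances, for any deficit

Let $k>0$. As $x\to0$, the large $u$ behaviour of $F$ gives

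$$N_r=-\tfrac23k(1-6\xi)^2\ln(1/x)+O(1).\tag{22}$$

For $\xi=1/6$ we have $f_1=0$, and two integrations by parts give

$$N_r=\frac{x^4}3\int_0^\infty e^{-x^2u}(F-1)\,du .\tag{23}$$

In this case $F\to0$ at infinity, so $N_r\sim-x^2/3$. The NEC thus fails near the apex for every coupling.

As $x\to\infty$, the product $x^2N_\perp$ tends to $(1+4\xi)f_2-\frac32f_3$, which equals

$$-k\left(\tfrac{13}{105}-\tfrac{16}{15}\xi+\tfrac83\xi^2\right)-k^2\left(\tfrac{19}{210}-\xi+\tfrac{14}3\xi^2-8\xi^3\right)-k^3\left(\tfrac2{105}-\tfrac15\xi+\xi^2-2\xi^3\right).\tag{24}$$

The quadratic has no real root. Both cubics are decreasing, and they are positive at $\xi=1/5$. Hence, for every deficit and every allowed $\xi\le1/5$, the NEC also fails at all sufficiently large distances.

The two violations occur in different null directions. For minimal and conformal coupling, $N_r$ is positive at large $x$. The behaviour at $x\sim1$ therefore needs a separate argument.

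### B. All distances, at first order in the deficit

Let $N_r^{(1)}$ and $N_\perp^{(1)}$ be the derivatives of $N_r$ and $N_\perp$ with respect to $k$ at $k=0$. Section V C justifies this expansion. Since $h_o=O(k^2)$, both functions equal the principal value Borel sums of their series.

Inserting $E[\cosh\zeta y]=(\zeta/2)/\sin(\zeta/2)$ in (14) gives $E[P_i(y^2)]=(i!)^2/(2i+1)$. We also have $(y^2+\frac14)P_i=P_{i+1}-i(i+1)P_i$. With $j=2n+1$, Eq. (15) then yields

$$f_n=k\,(n-1)!\,\frac{\chi j-1}{2j(j-2)}+O(k^2),$$

in agreement with the linear form factor of the heat kernel [22]. Put $\kappa=(2\chi-1)^2$. By (17),

$$N_r^{(1)}\sim\sum_{n\ge2}\frac{n!(n-2)!}{x^{2n-2}}R_r,\qquad N_\perp^{(1)}\sim-\sum_{n\ge2}\frac{n!(n-2)!}{x^{2n-2}}R_\perp,$$

$$4R_r=\frac{(\chi j-1)^2}{j(j-2)},\qquad4R_\perp=\frac{\kappa}{4(j-2)}+\frac\chi j-\frac1{4(j+2)} .$$

**A dispersion relation.** To a polynomial $A(q)$ associate the function

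$$m(v)=v^3\int_1^\infty M^2K_1(2vM)\,A(1/M)\,dM ,\tag{25}$$

where $K_1$ is the Macdonald function. A monomial $q^p$ gives the moments

$$2\int_0^\infty m(v)\,v^{2n-3}dv=\frac{n!(n-2)!\,(j-3)}{4(j-3+p)} .$$

We now decompose $4R_r/(j-3)$ and $4R_\perp/(j-3)$ into partial fractions. This shows that $n!(n-2)!R_r$ and $n!(n-2)!R_\perp$ are the moments of the functions $m_r$ and $m_\perp$ associated with

$$A_r=\frac{\beta^2}3-\frac\kappa2q+\frac{q^3}6,\qquad A_\perp=\frac{\beta^2+\frac45}9-\frac\kappa4q-\frac\chi3q^3+\frac{q^5}{20},\qquad\beta=3\chi-1=2(1-6\xi).\tag{26}$$

For small $\sigma$, a series whose coefficients are the moments of $m$ has Borel transform $4\int_0^\infty m(v)\sinh(2v\sigma)\,dv$. The function $m$ is holomorphic for $\mathrm{Re}\,v>0$ and decays exponentially in closed subsectors. We may therefore rotate the contour to $\arg v=\pi/3$. There $v\sigma$ is imaginary for $\sigma\in\Gamma$, so the integral continues the Borel transform along the whole of $\Gamma$.

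Performing the $\sigma$ integral, rotating back and taking the real part gives

$$N_r^{(1)}=\mathrm P\!\int_0^\infty\frac{2v\,m_r(v)}{x^2-v^2}\,dv,\qquad N_\perp^{(1)}=-\mathrm P\!\int_0^\infty\frac{2v\,m_\perp(v)}{x^2-v^2}\,dv ,\tag{27}$$

where $\mathrm P$ denotes the principal value.

**A sign rule.** Let $I(v)=\int_0^\infty\Theta(M)K_1(2vM)\,dM$, where $\Theta$ changes sign exactly once, from positive to negative, at $M_0$. We claim that if $I(x)=0$, then $I(v)$ has the sign of $v-x$.

The Laplace transform $K_0$ is log-convex, so $K_0/K_1$ is increasing. Hence $yK_1'/K_1=-1-yK_0/K_1$ is strictly decreasing in $y$. The ratio $L(M)=K_1(2vM)/K_1(2xM)$ is therefore strictly decreasing in $M$ for $v>x$, and strictly increasing for $v<x$. The claim follows from

$$I(v)=\int_0^\infty\Theta(M)K_1(2xM)\left[L(M)-L(M_0)\right]dM .$$

**Application to $\xi\le1/6$.** In this range $\chi\ge\frac13$ and $\beta\ge0$. Put

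$$c_0=\frac{A_r(0)}{A_\perp(0)}=\frac{3\beta^2}{\beta^2+\frac45}\ge0,\qquad Z=A_r-c_0A_\perp,\qquad m_Z=m_r-c_0m_\perp .$$

We need three facts.

(i) We have $A_\perp(1)=0$ and $dA_\perp/dq=-(\frac\kappa4+\chi q^2-\frac14q^4)<0$ on $(0,1)$. So $A_\perp$ is positive and decreasing there, and $m_\perp>0$.

(ii) The function

$$Z/q=\kappa\left(\tfrac{c_0}4-\tfrac12\right)+\left(\tfrac16+\tfrac{c_0\chi}3\right)q^2-\tfrac{c_0}{20}q^4$$

is strictly increasing on $(0,1)$. Its derivative with respect to $q^2$ is $\frac16+c_0(\frac\chi3-\frac{q^2}{10})>0$.

(iii) Direct integration gives

$$J\equiv2\int_0^\infty m_Z\frac{dv}v=\frac12\int_0^1Z\,\frac{dq}q=\frac{\beta\left(\beta^3-\frac3{25}\beta+\frac85\right)}{18\left(\beta^2+\frac45\right)}\ge0 .\tag{28}$$

Now fix $x>0$. There are two cases.

*Case $m_Z(x)\ge0$.* Take $c=m_r(x)/m_\perp(x)\ge c_0$. By (i) and (ii),

$$\frac{A_r-cA_\perp}{q}=\frac Zq-(c-c_0)\frac{A_\perp}q$$

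is strictly decreasing in $M=1/q$. It must change sign, because $m_r-cm_\perp$ vanishes at $x$. By the sign rule, $m_r(v)-cm_\perp(v)$ has the sign of $v-x$. Therefore

$$N_r^{(1)}+cN_\perp^{(1)}=\int_0^\infty\frac{2v\,[m_r(v)-cm_\perp(v)]}{x^2-v^2}\,dv<0 .$$

*Case $m_Z(x)<0$.* Put $g(v)=m_Z(v)/v$. We use

$$\frac{2v}{x^2-v^2}=-\frac2v+\frac{2x^2}{v(x^2-v^2)},\qquad \mathrm P\!\int_0^\infty\frac{dv}{x^2-v^2}=0 .$$

Then (27) gives the identity, valid for every $\xi$ and $x$,

$$N_r^{(1)}+c_0N_\perp^{(1)}=-J+2x^2\int_0^\infty\frac{g(v)-g(x)}{x^2-v^2}\,dv .\tag{29}$$

Since $v^2\int_0^\infty MK_1(2vM)\,dM=\pi/8$, we can write

$$g(v)-g(x)=v^2\int_0^\infty MK_1(2vM)\Big[MZ(1/M)\,\mathbf 1_{M>1}-\frac8\pi g(x)\Big]dM .$$

The bracket is positive for $M<1$, and by (ii) it is strictly decreasing for $M>1$. The integral vanishes at $v=x$, so the bracket changes sign exactly once. By the sign rule, $g(v)-g(x)$ has the sign of $v-x$. Together with (iii), this makes (29) negative.

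In both cases a combination of $N_r^{(1)}$ and $N_\perp^{(1)}$ with nonnegative coefficients is negative. We conclude that

$$\min\big(N_r^{(1)},N_\perp^{(1)}\big)<0\qquad\text{for all }x>0\text{ and all }\xi\le\tfrac16 .\tag{30}$$

### C. All distances, for small finite deficits

Fix $\xi$, and let $k\ge0$ be small enough that $\nu_0\ge\frac14$. All constants below are independent of $k$.

By (11) and (12), $b$ and its first two $k$ derivatives are holomorphic and uniformly bounded for $|\sigma|\le\frac12$. On the rest of $\Gamma$, $\mathrm{Im}\,\zeta$ is bounded away from zero and $|\sigma|$ is comparable to $e^{\mathrm{Im}\,\zeta/2}$. There the mode sum for $W$ bounds the same functions by $C|\sigma|^{-3/2}(1+\ln^2|\sigma|)$, which is integrable.

Hence (13) gives $F=1+kF_1(u)+k^2F_2(u;k)$, with $|D^iF_{1,2}|\le C\sqrt u$ for $i\le2$. Taylor expansion of $b$ at $\sigma=0$ shows that $F_2$ and its first three derivatives are bounded on $(0,1]$. Also $F_2'(0)=0$, because $f_1$ is linear in $k$.

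The contribution of $F_2$ to the first bracket of (21) is then bounded and $O(u^{-3/2})$. Its contribution to the second bracket is bounded. So, uniformly for $x>0$,

$$N_r=kN_r^{(1)}+O(k^2),\qquad N_\perp=kN_\perp^{(1)}+O(k^2/x^2).\tag{31}$$

Let $\xi\le1/6$ and let $k>0$ be small. We divide the $x$ axis into three ranges, with $x_0$ and $x_1$ independent of $k$.

*Large $x$.* By (24), $x^2N_\perp^{(1)}$ has a negative limit. So (31) gives $N_\perp<0$ for $x\ge x_1$.

*Small $x$.* If $\xi<1/6$, the argument for (22), applied to $F_1$, gives $N_r^{(1)}\to-\infty$ as $x\to0$. So (31) gives $N_r<0$ for $x\le x_0$.

If $\xi=1/6$, we use (23) instead. For $u\ge1$ write

$$\alpha^2F=(4u)^{1/2-\nu_0}G_0+G_1,$$

where $G_1$ collects the terms $l\ge1$. The power series of $I_\nu$ shows that $G_0$, $G_1$ and their $k$ derivatives are bounded. At $k=0$ we have $G_0=u(1-e^{-1/u})\ge\frac12$ and $G_0+G_1=1$. Thus

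$$F-1\le Ck-\tfrac12\left[1-(4u)^{1/2-\nu_0}\right],\qquad\nu_0=\tfrac12+\tfrac k3+O(k^2).$$

For a fixed large $U$ and all small $k$, this gives $F-1\le-k$ when $u\ge U$. For $u\le U$ we have $F-1\le C'k$. By (23),

$$N_r\le\tfrac13kx^4\left(C'U-x^{-2}e^{-x^2U}\right),$$

which is negative for $x\le x_0$.

*Intermediate $x$.* On the compact interval $[x_0,x_1]$, the continuous function (30) is bounded above by a negative constant. By (31), $\min(N_r,N_\perp)<0$ there when $k$ is small.

### D. Couplings above the conformal value

Let $\xi$ be slightly larger than $1/6$, so that $\beta<0$ is small. Then $c_0=O(\beta^2)$, and the formula in (28) gives $J=\beta/9+O(\beta^2)$.

The function $g$ is a combination, with bounded coefficients, of $v^i\int_{2v}^\infty y^{1-i}K_1(y)\,dy$ for $i=0,2,4$. It is therefore bounded and Lipschitz, and the last term of (29) is $O(x^2\ln\frac1x)$. From (21),

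$$N_\perp^{(1)}=\left[\tfrac2{45}+O(\beta)\right]\ln\tfrac1x+O(1).$$

At $x=|\beta|$ we thus have $N_\perp^{(1)}>0$ and, by (29),

$$N_r^{(1)}=\frac{|\beta|}9+O\Big(\beta^2\ln\frac1{|\beta|}\Big)>0 .$$

By (31), both $N_r$ and $N_\perp$ are positive near this point when $k$ is small. Together with Section V C, this proves the following.

**Result 3.** For each $\xi\le1/6$ there is $k_0(\xi)>0$ with the following property. If $0<k<k_0$, the exact tensor violates the null, weak, strong and dominant energy conditions at every $\rho>0$ and for every $\mu>0$. The bound on $\xi$ cannot be raised: for every $\xi>1/6$ close enough to $1/6$, and all sufficiently small $k>0$, the NEC holds on an open interval of radii.

## VI. Conclusions

We have obtained the exact vacuum stress energy tensor of a massive scalar field around a pointlike global monopole, together with its complete Schwinger-DeWitt series. The series diverges, and its principal value Borel sum misses the diffraction term (20) unless $\xi=1/8$. For small deficits, the violation of the pointwise energy conditions found at leading order in [12] holds exactly and everywhere, for all couplings up to the conformal one.

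As a check, set $\xi=1/6$ in (8). The terms containing $\mathcal D\Psi$ cancel in the trace, leaving

$$16\pi^2\rho^4\langle T_\nu^\nu\rangle_{ren}=(1-\mathcal D)\Phi=f_2-x^2\Psi .$$

This is the trace relation $\langle T^\nu_\nu\rangle_{ren}=[a_2]/16\pi^2-\mu^2\langle\phi^2\rangle_{ren}$, valid for every mass. Its leading large mass term is

$$-\frac{f_3}{16\pi^2\mu^2\rho^6}=\frac{25\alpha^6-21\alpha^2-4}{22680\,\pi^2\mu^2r^6},$$

which is the value found in [11]. The corrected polynomials $Q_1$ and $Q_3$ of Section IV satisfy this check, and the printed ones do not.

The exact result also fixes the range of the leading approximation. For $\xi=0$ and $\xi=1/6$, that approximation gives $\varepsilon+p_r>0$. The exact value is negative for $\mu\rho\le x_0$, with $x_0$ independent of the small deficit. One therefore needs $\mu\rho\gg1$, and the curvature criterion $\mu r\gg\sqrt{1-\alpha^2}$ used in [13] is not sufficient.

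Our proof gives no numerical value for $k_0$, and it does not settle the intermediate distances for large deficits. These questions remain open, as does the backreaction of the tensor (8) on a monopole with a finite core.

## References

[1] B. S. DeWitt, Phys. Rep. **19**, 295 (1975).

[2] N. D. Birrell and P. C. W. Davies, *Quantum Fields in Curved Space* (Cambridge University Press, 1982).

[3] Y. Décanini and A. Folacci, Class. Quantum Grav. **24**, 4777 (2007).

[4] M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).

[5] W. A. Hiscock, Class. Quantum Grav. **7**, L235 (1990).

[6] F. D. Mazzitelli and C. O. Lousto, Phys. Rev. D **43**, 468 (1991).

[7] Yu. V. Grats and P. Spirin, arXiv:1609.02889.

[8] E. R. Bezerra de Mello, V. B. Bezerra and N. R. Khusnutdinov, Phys. Rev. D **60**, 063506 (1999).

[9] A. A. Saharian and M. R. Setare, arXiv:hep-th/0302053.

[10] E. R. Bezerra de Mello and A. A. Saharian, arXiv:hep-th/0607036.

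[11] O. P. Fernández Piedra, arXiv:1904.02367.

[12] O. P. Fernández Piedra, arXiv:1904.09861.

[13] O. P. Fernández Piedra, arXiv:2606.31255.

[14] J. Cheeger, J. Differential Geom. **18**, 575 (1983).

[15] M. Bordag, K. Kirsten and J. S. Dowker, Commun. Math. Phys. **182**, 371 (1996).

[16] J. Cheeger and M. Taylor, Commun. Pure Appl. Math. **35**, 275 (1982).

[17] G. V. Dunne, arXiv:2109.03897.

[18] S. Li, Y. Li and X. Tang, arXiv:2606.21909.

[19] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).

[20] T.-P. Hack and V. Moretti, J. Phys. A **45**, 374019 (2012).

[21] *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.

[22] A. O. Barvinsky and G. A. Vilkovisky, Nucl. Phys. B **333**, 471 (1990).
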